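\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\cB{{\cal B}}
\newcommand\cN{{\cal N}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\sinc{\operatorname{sinc}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Weyl calculus in Wiener spaces beyond the trace class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Amour, Lascar and Nourrigat proved a Calder\'on-Vaillancourt theorem on Wiener spaces for symbols controlled by a quadratic form $Q_A$, with $A$ trace class. We show that this hypothesis is not necessary. If $A$ is compact, with symplectic eigenvalues $\lambda_1\geq\lambda_2\geq\dots$, the Weyl quantization has norm at most $\exp(C_qh^q\sum j^{q-1}\lambda_j^q)$ for $1\leq q<3/2$. In the other direction, boundedness forces $\sum j\lambda_j^2<\infty$. For lacunary spectra, this last condition is necessary and sufficient.
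\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{Introduction.}\label{s1}

The $L^2$ boundedness of pseudodifferential operators whose symbols have bounded derivatives is due to Calder\'on and Vaillancourt \cite{CV}. Amour, Jager and Nourrigat \cite{AJN1} extended it to Wiener spaces, for symbol classes attached to a basis. Amour, Lascar and Nourrigat \cite{ALN} then gave a coordinate free version, where the derivatives are controlled by a trace class quadratic form. Our purpose is to find out how much of this hypothesis is needed.

Let us fix the setting. The space $H$ is a real separable Hilbert space, $A$ is a compact nonnegative selfadjoint operator in $H^2$, and $Q_A(X)=(AX)\cdot X$. Symbols are complex valued.

\begin{defi}\label{d1.1} (\cite{Jag1}). The class $S(H^2,Q_A)$ consists of the smooth functions $F$ on $H^2$ for which, with a constant $M$ independent of $m\geq0$, of $X$ and of the $U_i$,
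$$|d^mF(X)(U_1,\dots,U_m)|\leq M\,Q_A(U_1)^{1/2}\cdots Q_A(U_m)^{1/2}.$$
The least such $M$ is written $\Vert F\Vert_{Q_A}$.
\end{defi}

Let $(i,H,B)$ be a Wiener space, let $h>0$, and give $B$ and $B^2$ the Gaussian measures of variance $h/2$. For a finite dimensional $E\subset H^2$, let $\pi_E$ be the orthogonal projection and $\widetilde\pi_E$ its measurable extension to $B^2$. We call $F$ {\it admissible} if it has a stochastic extension $\widetilde F$. This means that $F\circ\widetilde\pi_{E_n}\to\widetilde F$ in $L^2(B^2)$ whenever the $E_n$ increase and have a dense union. Under this condition, \cite[Section 2.3]{ALN} defines the form $Q_h^{weyl}(F)(f,g)$, for polynomial functions $f$ and $g$, by integrating $\widetilde F$ against their Wigner function, which lies in $L^2(B^2)$. Cylindrical symbols are admissible, and so are all the symbols when $A$ is trace class \cite{Jag1}.

\begin{defi}\label{d1.2}
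We denote by $\cN_h(A)\in[1,\infty]$ the least constant such that
$$|Q_h^{weyl}(F)(f,g)|\leq\cN_h(A)\,\Vert F\Vert_{Q_A}\Vert f\Vert_{L^2(B)}\Vert g\Vert_{L^2(B)}$$
for all admissible $F\in S(H^2,Q_A)$ and all polynomial $f,g$. Set ${\cal F}(x,\xi)=(-\xi,x)$. The nonzero eigenvalues of $\Omega_A=A^{1/2}{\cal F}A^{1/2}$ are written $\pm i\lambda_j$, with $\lambda_1\geq\lambda_2\geq\dots>0$. The $\lambda_j$ are the symplectic eigenvalues of $A$.
\end{defi}

In this notation, the main theorem of \cite{ALN} states that, for $A$ trace class,
\begin{equation}\label{1.1}
\cN_h(A)\leq\prod_j\big(1+81\pi h\max(1,\lambda_1)\lambda_j\big).
\end{equation}
The inversion of the heat operator in \cite{AJN2} leads to a simpler proof, with a bound exponential in $h\,{\rm Tr}A$. The same hypothesis appears in the G\aa rding inequality of \cite{Jag2}. For the dependence of the norm on the Fourier support of the symbol in a fixed dimension, see \cite{Liu}.

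Our main result replaces the trace class by a larger Lorentz ideal.

\begin{theo}\label{t1.3}
For $1\leq q<3/2$ there is a constant $C_q$ such that, for all $A$ and $h$,
\begin{equation}\label{1.2}
\cN_h(A)\leq\exp\Big(C_q\,h^q\sum_jj^{q-1}\lambda_j^q\Big).
\end{equation}
In particular, if the series converges, then $Q_h^{weyl}(F)$ is the form of a bounded operator in $L^2(B)$ for every admissible $F\in S(H^2,Q_A)$.
\end{theo}

The series is at most $(\sum\lambda_j)^q$, since $j\lambda_j\leq\sum_i\lambda_i$. Thus the theorem covers every trace class $A$. In that case it gives $1+O(h^q)$ as $h\to0$, where (\ref{1.1}) gives $1+O(h)$.

Next we give a necessary condition.

\begin{theo}\label{t1.4}
If $\sum j\lambda_j^2=\infty$ then, for every $h>0$, one has $\cN_h(A)=\infty$, and the form $Q_h^{weyl}(F)$ is unbounded for some admissible $F\in S(H^2,Q_A)$.
\end{theo}

For instance, let $\lambda_j=j^{-1}(\log(j+1))^{-\alpha}$. The bound (\ref{1.1}) requires $\alpha>1$. Boundedness holds in fact for $\alpha>2/3$, and fails for $\alpha\leq1/2$. We have not been able to decide whether $\sum j\lambda_j^2<\infty$ is always sufficient, and the range $3/2\leq q\leq2$ in (\ref{1.2}) remains open. For lacunary spectra the answer is complete, which shows that the exponent $2$ in Theorem \ref{t1.4} cannot be lowered.

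\begin{theo}\label{t1.5}
Suppose that the $\lambda_j$ take the values $\nu_1>\nu_2>\dots$ with multiplicities $d_1,d_2,\dots$, and that $\sum(d_k/d_{k+1})^{1/3}<\infty$. Then, for every $h>0$,
$$\cN_h(A)<\infty\quad\Longleftrightarrow\quad\sum_jj\lambda_j^2<\infty.$$
\end{theo}

The same estimates give the order of the best constant for isotropic forms, uniformly in the dimension. Throughout, $c$ and $C$ are positive constants, universal unless otherwise stated.

\begin{theo}\label{t1.6}
Let $\dim H=d$, $A=\lambda I$ and $T=h\lambda d$. If $h\lambda\leq d$, then
$$c\min(T^2,\sqrt T)\leq\log\cN_h(A)\leq C\min(T^2,\sqrt T).$$
\end{theo}

Section \ref{s2} reduces the problem to finitely many modes. In Section \ref{s3} we show that a group of modes with a small total trace $T$ costs about $T^2$ instead of $T$. This is an inequality of Fefferman-Phong type \cite{FP}. As in Tataru \cite{Tat} and Lerner-Morimoto \cite{LM}, we combine sums of squares with coherent states. The squares are produced here by the Hopf-Lax regularization, whose usefulness in infinite dimension is known from Lasry-Lions \cite{LL}. The central step is Section \ref{s4}: the costs of groups of very different sizes essentially multiply. In Section \ref{s5} a general spectrum is cut into such groups, by removing the modes that lie between them. The price of this removal is the source of the exponent $3/2$. The lower bounds are proved in Section \ref{s6}.

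\section{The Weyl calculus.}\label{s2}

\subsection{A finite dimensional model.}

Let $\cB_\sigma$ be the space of bounded functions on a Euclidean space whose Fourier transform is supported in the closed ball of radius $\sigma$. Equivalently, these are the bounded functions with an entire extension which is $O((1+|Z|)^me^{\sigma|\Im Z|})$ for some $m$. The Phragm\'en-Lindel\"of principle and Bernstein's inequality \cite{Boa}, applied on lines, give
\begin{equation}\label{2.1}
|F(X+iY)|\leq e^{\sigma|Y|}\Vert F\Vert_\infty,\qquad|d^kF(X)|\leq\sigma^k\Vert F\Vert_\infty.
\end{equation}
Here $|d^kF|$ is the norm of a multilinear map. Hence $\cB_1$ is the class of Definition \ref{d1.1} for $Q(X)=|X|^2$, and its norm is $\Vert F\Vert_\infty$. With $\sinc t=(\sin t)/t$, the function $\sinc|X|$ belongs to $\cB_1$, because $|\Im\sqrt{Z\cdot Z}|\leq|\Im Z|$.

Let $\mu=(\mu_1,\dots,\mu_d)$ be a list of positive numbers, called modes, and set $T(\mu)=\sum\mu_j$. We write $X=(X_1,\dots,X_d)\in\R^{2d}$, with $X_j=(x_j,\xi_j)$. Let $Op_\mu$ be the Weyl quantization in $L^2(\R^d)$ in which $\xi_j$ becomes $-i\mu_j\partial_{x_j}$. Set
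$$N(\mu)=\sup\{\Vert Op_\mu(F)\Vert:\ F\in\cB_1,\ \Vert F\Vert_\infty\leq1\},\qquad N(\emptyset)=1.$$
By dilation, the corresponding supremum over $\cB_\sigma$ is $N(\sigma^2\mu)$. Also $N$ is nondecreasing in each $\mu_j$, and does not decrease when modes are added. Finally, a tensor product of $n$ elements of $\cB_{1/\sqrt n}$ lies in $\cB_1$. Thus, if $\mu$ is split into $n$ lists $\mu^{(k)}$,
\begin{equation}\label{2.2}
N(\mu)\geq\prod_{k=1}^nN(\mu^{(k)}/n).
\end{equation}

\begin{prop}\label{p2.1}
One has $\cN_h(A)=\sup_dN(h\lambda_1,\dots,h\lambda_d)$.
\end{prop}

{\it Proof.}\newline
Suppose first that $\dim H<\infty$. By \cite[Theorem 21.5.3]{Hor}, there are linear symplectic coordinates $(x,\xi,y,\eta)$ in which $Q_A=\sum\lambda_j(x_j^2+\xi_j^2)+\sum c_ky_k^2$, with $c_k\geq0$. Such a change of coordinates preserves the norm of Weyl operators \cite[Theorem 18.5.9]{Hor}. A symbol $F\in S(H^2,Q_A)$ does not depend on $\eta$, so its quantization is a direct integral over $y$. After a dilation of each $X_j$ by $\sqrt{\lambda_j}$, its norm is seen to be at most $N(h\lambda)\Vert F\Vert_\infty$.

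In general, the form of a cylindrical symbol based on $E^2$, with $E\subset H$ finite dimensional, is that of the usual Weyl operator on $E$ tensored with the identity (see \cite{AJN1}). Let $E_n\subset H^2$ be spanned by the first $n$ vectors of an orthonormal eigenbasis of $A$, and let $A_n=\pi_{E_n}A\pi_{E_n}$. The symbol $F\circ\pi_{E_n}$ is cylindrical and belongs to $S(H^2,Q_{A_n})$. Since $\Omega_{A_n}=\pi_{E_n}\Omega_A\pi_{E_n}$, the symplectic eigenvalues of $A_n$ are dominated by those of $A$. If $F$ is admissible, then $Q_h^{weyl}(F\circ\pi_{E_n})(f,g)$ tends to $Q_h^{weyl}(F)(f,g)$. This proves the upper bound.

Conversely, take orthonormal vectors $u_j,v_j$ with $\Omega_Au_j=\lambda_jv_j$ and $\Omega_Av_j=-\lambda_ju_j$. The linear forms $A^{1/2}u_j\cdot X$ and $A^{1/2}v_j\cdot X$, $j\leq d$, have a sum of squares at most $Q_A(X)$. After division by $\sqrt{\lambda_j}$ they are, up to signs, part of a system of symplectic coordinates on some finite dimensional $E^2$. Composing the elements of $\cB_1$ with these forms gives the lower bound.
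\hfill$\Box$

\subsection{Anti-Wick symbol.}

Set $z_j=(x_j+i\xi_j)/\sqrt{2\mu_j}$, $\partial_j=\partial/\partial z_j$, and
$$L=\sum_j\partial_j\bar\partial_j=\frac12\sum_j\mu_j(\partial_{x_j}^2+\partial_{\xi_j}^2).$$
Let $\Pi_X$ be the projection on the coherent state centered at $X$, and let $dm=\prod(2\pi\mu_j)^{-1}dX$. The anti-Wick operator with symbol $G$ is $AW(G)=\int G(X)\Pi_X\,dm$. For a unit vector $\psi\in{\cal S}(\R^d)$, we write
$$\langle G\rangle_\psi=\langle AW(G)\psi,\psi\rangle=\int G\rho\,dX.$$
The Husimi function $\rho$ is a probability density in the Schwartz class, of the form $|\Phi(z)|^2e^{-|z|^2}$ with $\Phi$ entire.

The Weyl symbol of $AW(G)$ is $\E\,G(\cdot+\Gamma)$. Here $\Gamma$ is the centered Gaussian vector with independent coordinates of variances $\mu_j/2$, whose density is the Wigner function of the vacuum $\Psi_0$. By the mean value property, for $F\in\cB_\sigma$,
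\begin{equation}\label{2.3}
Op_\mu(F)=AW(F^\flat),\qquad F^\flat=\E\,F(\cdot+i\Gamma)=e^{-L/2}F.
\end{equation}
This inversion of the heat operator is the method of \cite{AJN2}. Like the hybrid operators of \cite{AJN1}, it can be used in a part of the variables. Let $\mu=(\mu',\mu'')$, and let $G$ be obtained from $F$ by applying $\flat$ in $X''$ only. Then $Op_\mu(F)=\int Op_{\mu'}(G(\cdot,X''))\otimes\Pi_{X''}\,dm''$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{2.4}
\Vert Op_\mu(F)\Vert\leq\Vert AW(S)\Vert\quad\hbox{if}\quad\Vert Op_{\mu'}(G(\cdot,X''))\Vert\leq S(X'')\ \hbox{ for all }X''.
\end{equation}
On $\cB_1$, the operator $L$ has norm at most $T(\mu)$. Moreover $\E e^{|\Gamma|}\leq\exp(\sqrt{T(\mu)}+\max\mu/4)$, by Gaussian concentration \cite{Led}. Therefore $N$ is finite, and
\begin{equation}\label{2.5}
N(\mu',\mu'')\leq N(\mu')\exp\min\Big(\frac{T(\mu'')}2,\ \sqrt{T(\mu'')}+\frac{\max\mu''}4\Big).
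\end{equation}

\section{Modes with a small total trace.}\label{s3}

\subsection{Squares.}

\begin{prop}\label{p3.1}
Let $g:\R^{2d}\to\R^n$ be of class $C^3$, bounded together with its derivatives. Then
$$\Big\langle|g|^2-\frac12L|g|^2+R(g)\Big\rangle_\psi\geq0,\qquad R(g)=\frac14|Lg|^2+\sum_{j,k}|\bar\partial_j\bar\partial_kg|^2+\Re\sum_j\bar\partial_jg\cdot\partial_jLg.$$
At each point, $|R(g)|\leq CT(\mu)^2\big(|d^2g|^2+|dg|\,|d^3g|\big)$.
\end{prop}

{\it Proof.}\newline
With $D_j=\partial_j-\bar z_j$, one has
$$\partial_j\rho=D_j\Phi\,\overline\Phi\,e^{-|z|^2},\qquad\partial_j\bar\partial_k\rho+\delta_{jk}\rho=D_j\Phi\,\overline{D_k\Phi}\,e^{-|z|^2}.$$
Put $g_1=g+\frac12Lg$. Expand $\int|g_1\Phi+\sum_j\bar\partial_jg\,D_j\Phi|^2e^{-|z|^2}dX\geq0$ and integrate by parts. The result is the integral against $\rho$ of
$$|g_1|^2-2g_1\cdot Lg-2\Re\sum_j\partial_jg_1\cdot\bar\partial_jg+\sum_j|\bar\partial_jg|^2+\sum_{j,k}\partial_j\bar\partial_k(\bar\partial_jg\cdot\partial_kg).$$
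The last sum equals $|Lg|^2+\sum|\bar\partial_j\bar\partial_kg|^2+2\Re\sum\bar\partial_jg\cdot\partial_jLg$. The whole expression is therefore $|g|^2-g\cdot Lg-\sum|\bar\partial_jg|^2+R(g)$, as required. The bound on $R(g)$ is obtained term by term.
\hfill$\Box$

\subsection{Hopf-Lax regularization.}

In the rest of this section, $a=1/256$.

\begin{prop}\label{p3.2}
Let $p$ be entire and nonnegative on $\R^n$. Suppose that the complex multilinear form $d^4p(Y)$ has norm at most $3$ when $|\Im Y|\leq1$. Set
$$u(X)=\inf_{Y\in\R^n}\Big(p(Y)+\frac12|X-Y|^2\Big).$$
On the set $\{u<a\}$, the minimizer is unique and nondegenerate, and $u$ is smooth. On this set, with $W=d^2u$,
$$|\nabla u|\leq\sqrt{2u},\qquad|d^ku|\leq C\quad(k\leq5),\qquad-C\sqrt u\leq W\leq1,$$
$$|d^4u(V,V,V',V')|\leq C\,\big((1-W)V\cdot V\big)\,|V'|^2.$$
\end{prop}

{\it Proof.}\newline
Let $u_0=u(X_0)<a$. After a translation, $Y=0$ is a minimizer. Then $p(0)\leq u_0$, $\nabla p(0)=X_0$ and $|X_0|\leq\sqrt{2u_0}$. Let $P=d^2p(0)$. From $p(Y)+p(-Y)\geq0$ we get $2u_0+PY\cdot Y+|Y|^4/4\geq0$, whence $P\geq-\sqrt{2u_0}$. Thus $M=(1+P)^{-1/2}$ exists and $\Vert M\Vert\leq\sqrt2$. Let $r$ be $p$ minus its Taylor polynomial of degree $2$ at $0$. For $Y=Mw$,
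\begin{equation}\label{3.1}
p(Y)+\frac12|X_0+x-Y|^2=p(0)+\frac12|X_0+x|^2+\Big[\frac12|w|^2-Mx\cdot w+r(Mw)\Big].
\end{equation}
Let $r_3$ be the cubic part of $r$. For a real unit vector $Y$, the inequalities $p(\pm Y)\geq0$ give
$$|r_3(Y)|\leq u_0+\sqrt{2u_0}+\frac12PY\cdot Y+\frac18\leq\frac12(1+P)Y\cdot Y.$$
By homogeneity, $|r_3(Mw)|\leq\frac12|Mw||w|^2$ for real $w$. Also $|r(Y)-r_3(Y)|\leq|Y|^4/8$ if $|\Im Y|\leq1$. Hence $|r(Mw)|\leq|w|^2/4$ when $w$ is real and $|Mw|\leq1/4$. By polarization, $|r(Mw)|\leq C|w|^3$ when $w$ is complex and $|w|\leq1/2$.

Let $x$ be real and so small that $u(X_0+x)<a$ and $|x|\leq\sqrt a$. Any minimizer $Y=Mw$ of (\ref{3.1}) satisfies $|Y|\leq2\sqrt{2a}+\sqrt a\leq1/4$, and makes the bracket nonpositive. Therefore $|w|\leq4|Mx|$. Moreover, $w$ solves
$$w+\nabla(r\circ M)(w)=\zeta,\qquad\zeta=Mx.$$
By the Cauchy estimates and the contraction principle, there is a universal $\delta>0$ such that, for complex $|\zeta|<\delta$, this equation has a unique solution $w(\zeta)$ with $|w|\leq4\delta$. This solution is holomorphic. It follows that, for real $x$ near $0$,
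$$u(X_0+x)=p(0)+\frac12|X_0+x|^2-\Lambda(Mx),$$
where $\Lambda(\zeta)=\zeta\cdot w-\frac12w\cdot w-r(Mw)$, with $w=w(\zeta)$. The function $\Lambda$ is holomorphic and bounded by $C$ for $|\zeta|<\delta$, with $\nabla\Lambda(0)=0$ and $d^2\Lambda(0)=I$. In particular $\nabla u(X_0)=X_0$ and $W=1-M^2$. The remaining bounds are the Cauchy estimates for $\Lambda$.
\hfill$\Box$

\subsection{A second order estimate.}

\begin{prop}\label{p3.3}
If $T=T(\mu)\leq1$, then $N(\mu)\leq1+CT^2\log(2/T)$. If in addition the $\mu_j$ are all equal, then $N(\mu)\leq1+CT^2$.
\end{prop}

{\it Proof.}\newline
Let $\omega$ stand for $T^2\log(2/T)$, or for $T^2$ when the modes are equal. We first prove that
\begin{equation}\label{3.2}
Op_\mu(f)\geq-C\omega\Vert f\Vert_\infty,\qquad f\in\cB_1,\quad f\geq0.
\end{equation}
We may assume that $\Vert f\Vert_\infty=a/8$. Since $f^\flat=f-\frac12Lf+O(T^2)$, it is enough to show that $\langle f-\frac12Lf\rangle_\psi\geq-C\omega$.

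{\it Step 1.} For $s>0$, set
$$f_s(X)=\inf_Y\Big(f(Y)+\frac{|X-Y|^2}{2s}\Big),\qquad u_s=s^2f_s.$$
For $s\leq1$, the map $Y\mapsto X=Y+s\nabla f(Y)$ is a diffeomorphism, its differential is within $1/2$ of the identity, and $\nabla f_s(X)=\nabla f(Y)$. Hence $|d^kf_s|\leq C$ for $k\leq5$, and $u_s\leq a/8$. For $s\geq1$, Proposition \ref{p3.2} applies to $p(Y)=s^2f(Y/\sqrt s)$, for which $u(X)=u_s(X/\sqrt s)$. On $\{u_s<a\}$ it gives
$$|\nabla f_s|\leq s^{-3/2}\sqrt{2u_s},\qquad|d^kf_s|\leq Cs^{(k-4)/2}\quad(k\leq5).$$
On this set the minimizer is unique and nondegenerate. Thus $f_s(X)$ is smooth there in $(s,X)$, and
\begin{equation}\label{3.3}
\partial_sf_s=-\frac12|\nabla f_s|^2.
\end{equation}

Define $\phi$ by $\phi(0)=0$, $\phi'(0)=1$, and by taking for $-\phi''$ the multiple of $(t-a/4)_+^7(a/2-t)_+^7$ with integral $1$. Then $\phi(t)=t$ for $t\leq a/4$, and $\phi$ is constant for $t\geq a/2$. Also $\phi'=\alpha^2$ and $\phi-t\phi'=\beta^2$, with $\alpha,\beta\geq0$ of class $C^3$. By (\ref{3.3}), the nonnegative function $F_s=s^{-2}\phi(u_s)$ satisfies
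$$\partial_sF_s=-\frac12|g_s|^2,\qquad g_s=\big(\alpha(u_s)\nabla f_s,\ 2s^{-3/2}\beta(u_s)\big),$$
where the first component is $0$ if $u_s\geq a/2$. Consequently
$$f=F_{1/T}+\frac12\int_0^{1/T}|g_s|^2\,ds.$$
On the whole space, $|d^2F_s|\leq C/(1+s)$, and $|d^kg_s|\leq C(1+s)^{(k-3)/2}$ for $k\leq3$. Proposition \ref{p3.1} now yields
\begin{equation}\label{3.4}
\Big\langle f-\frac12Lf\Big\rangle_\psi\geq-CT^2-\frac12\sup_X\int_0^{1/T}R(g_s)(X)\,ds,\qquad|R(g_s)|\leq\frac{CT^2}{1+s}.
\end{equation}
This proves (\ref{3.2}) with the logarithm.

{\it Step 2.} Suppose that $\mu_j=T/d$ for all $j$, and fix $X$. The quantity $u_s(X)/s=\inf_Y(sf(Y)+|X-Y|^2/2)$ is nondecreasing in $s$. Hence $I=\{s\in[1,1/T]:u_s(X)<a/4\}$ is an interval, and
\begin{equation}\label{3.5}
\int_I\sqrt{u_s(X)}\,\frac{ds}s\leq C.
\end{equation}
For the same reason, the set where $a/4\leq u_s(X)\leq a/2$ has measure at most $\log2$ for $ds/s$. Where $u_s(X)>a/2$, one has $R(g_s)(X)=0$. It remains to bound the integral over $I$. There $g_s=(\nabla f_s,0)$ near $X$, so that
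$$|R(g_s)|\leq C\frac{T^2}{d^2}(E_s+|P_s|),\qquad E_s=2\Vert d^3f_s\Vert_{HS}^2+|\nabla\Delta f_s|^2,\qquad P_s=\tr(d^2f_s\ d^2\Delta f_s).$$
Let $W=s\,d^2f_s(X)$. Differentiating (\ref{3.3}) twice gives $s\partial_sW=W-W^2+O(\sqrt{u_s})$ in operator norm. Since $-C\sqrt{u_s}\leq W\leq1$, the trace norm satisfies
$$\Vert W-W^2\Vert_1\leq s\partial_s\tr W+Cd\sqrt{u_s}.$$
Compute $P_s$ in an eigenbasis of $W$. The last inequality of Proposition \ref{p3.2} gives $|P_s|\leq Cd\,\Vert W-W^2\Vert_1/s$. With (\ref{3.5}), we obtain $\int_I|P_s|\,ds\leq Cd^2$. Next, applying $\Delta^2$ to (\ref{3.3}) gives
$$E_s=-\partial_s\Delta^2f_s-4P_s-\nabla f_s\cdot\nabla\Delta^2f_s.$$
Here $|\Delta^2f_s|\leq Cd^2$, and the last term is bounded by $Cd^2\sqrt{u_s}/s$. Thus $\int_IE_s\,ds\leq Cd^2$. The integral in (\ref{3.4}) is at most $CT^2$, and (\ref{3.2}) is proved.

{\it Step 3.} By (\ref{2.5}), we may assume that $T\leq1/4$. Let $F\in\cB_1$, with $\Vert F\Vert_\infty\leq1$. Since $F$ has a compact spectrum, the symbol $\bar F\#F\in\cB_2$ of $Op_\mu(F)^*Op_\mu(F)$ is the sum of the Moyal series. Its term of order $k$ is bounded by $T^k/k!$. So
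$$\bar F\#F=|F|^2+\{\Re F,\Im F\}_\mu+O(T^2),$$
where the Poisson bracket carries the weights $\mu_j$. At a given point we may assume that $F=|F|$, after multiplying $F$ by a constant of modulus $1$. As $\Re F\leq1$ and $|d^2\Re F|\leq1$ everywhere, we have $|\nabla\Re F|^2\leq2(1-|F|)$ at this point. The bracket is then at most $T\sqrt{2(1-|F|)}\leq1-|F|+T^2/2$. Hence $f=1+CT^2-\bar F\#F$ is nonnegative, and it is bounded by a universal constant. After a dilation, (\ref{3.2}) for the list $4\mu$ applies to $f$. It gives $\Vert Op_\mu(F)\Vert^2\leq1+C\omega$.
\hfill$\Box$

\section{Decoupling.}\label{s4}

\subsection{Concentration of Husimi functions.}

The next estimate holds for every state. Its proof uses Herbst's argument \cite{Led} and the representation of the Husimi function by commuting observables \cite{AK}.

\begin{prop}\label{p4.1}
Let $G_1,\dots,G_K$ be real smooth functions, bounded with all their derivatives. Suppose that $\Vert AW(G_i)\Vert\leq M$ and $\sum_j|\partial_jG_i|^2\leq\ell^2$ for each $i$. Then
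$$\big\langle\max_iG_i\big\rangle_\psi\leq M+\ell\sqrt{2\log K}.$$
\end{prop}

{\it Proof.}\newline
Let $G$ be one of the $G_i$. Let $a_j,b_j,c_j$ be the annihilation operators, with symbols $z_j,z_j',z_j''$, in the three factors of $L^2(\R^d)^{\otimes3}$. The operators
$$Z_j^\theta=a_j+\cos\theta\,b_j^*+\sin\theta\,c_j^*$$
form a commuting normal family. The function $G(Z^\theta)$ of this family is the Weyl operator with symbol $G(z+\cos\theta\,\bar z'+\sin\theta\,\bar z'')$, and it preserves the Schwartz space. The compression of $G(Z^0)$ to the vacuum of the second factor is $AW(G)\otimes I$. So is the compression of $G(Z^{\pi/2})$ to the vacuum of the third factor.

The operators $e_j=-\sin\theta\,b_j+\cos\theta\,c_j$ commute with the $Z_k^\theta$ and with their adjoints. Therefore
$$\frac d{d\theta}G(Z^\theta)=\sum_j\Big(e_j^*\,(\partial_jG)(Z^\theta)+(\bar\partial_jG)(Z^\theta)\,e_j\Big).$$
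Let $v\in{\cal S}(\R^{2d})$. Take the expectation in $v\otimes\Psi_0$, use $c_j\Psi_0=0$ and the Cauchy-Schwarz inequality, and integrate over $[0,\pi/2]$. This gives
\begin{equation}\label{4.1}
\langle G(Z^0)v,v\rangle\leq M\Vert v\Vert^2+2\ell\,\Vert v\Vert\Big(\sum_j\Vert b_jv\Vert^2\Big)^{1/2}.
\end{equation}
Now take $v=e^{tG(Z^0)/2}(\psi\otimes\Psi_0)$, with $t\geq0$. Then $b_jv=\frac t2(\partial_jG)(Z^0)v$, and $\Vert v\Vert^2=\langle e^{tG}\rangle_\psi$. Thus (\ref{4.1}) gives $\frac d{dt}\log\langle e^{tG}\rangle_\psi\leq M+t\ell^2$, and $\langle e^{tG}\rangle_\psi\leq e^{tM+t^2\ell^2/2}$. By Jensen's inequality,
$$\big\langle\max_iG_i\big\rangle_\psi\leq\frac1t\log\sum_i\langle e^{tG_i}\rangle_\psi\leq M+\frac{t\ell^2}2+\frac{\log K}t.$$
It remains to optimize in $t$.
\hfill$\Box$

\subsection{Separated groups of modes.}

\begin{prop}\label{p4.2}
Let $\mu=(\mu',\mu'')$, where $\mu'$ has $n$ modes and $\mu_j'\leq1/j$. Let $0<\eps\leq1/4$. If $T(\mu'')\leq1$ and $n\max\mu''\leq\eps^3$, then
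$$N(\mu)\leq e^{C\eps}\,N(e^{2\eps^2}\mu')\,N(\mu'').$$
\end{prop}

{\it Proof.}\newline
{\it Step 1.} We first localize the symbol in $X'$. Set
$$|X'|_*^2=\sum_{j\leq n}(j/n)^2|X_j'|^2,\qquad\chi(X')=\sinc(\eps^2|X'|_*),$$
so that $\chi\in\cB_{\eps^2}$. Let $N_\chi$ be the supremum of $\Vert Op_\mu(\chi F)\Vert$ over the unit ball of $\cB_1$. We claim that
\begin{equation}\label{4.2}
(1-\eps)N(\mu)\leq N_\chi.
\end{equation}
Let $V,\widetilde V,U,\widetilde U$ be independent centered Gaussian vectors in $\R^n$, with independent coordinates. The variances are $r_j=n/(\eps j)^2$ for $V,\widetilde V$, and $(\mu_j')^2/(4r_j)$ for $U,\widetilde U$. Let $k^2$ be the density of $V$, and let $k_y$ be the multiplication by $k(x'-y)$. One has $\int k_y^2\,dy=I$ and
$$k(s)k(t)=k\Big(\frac{s+t}2\Big)^2\exp\Big(-\sum_j\frac{(s_j-t_j)^2}{8r_j}\Big).$$
Consider a family of symbols $p_y$ and the operator $\int k_y\,Op_\mu(p_y)\,k_y\,dy$. By the first identity, its norm is at most $\sup_y\Vert Op_\mu(p_y)\Vert$. By the second one, applied to its kernel, its symbol is $\E\,p_{x'-V}(x',\xi'+U,X'')$. The same holds with the roles of $x'$ and $\xi'$ exchanged.

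Let $F$ be in the unit ball of $\cB_1$. By translation covariance, the symbols $\chi(x'-y,\xi'-\eta)F$ give operators of norm at most $N_\chi$. Apply the two operations in turn, in $y$ and then in $\eta$. We find that $\Vert Op_\mu(F_1)\Vert\leq N_\chi$, where
$$F_1=\E\big[\chi(V,\widetilde V+U)\,F(x'+\widetilde U,\xi'+U,X'')\big]\in\cB_1.$$
Now $\E|(U,\widetilde U)|^2\leq\eps^2/2$ and $\E|(V,\widetilde V)|_*^2=2\eps^{-2}$. Since $|dF|\leq1$ and $|1-\sinc t|\leq t^2/6$, we get $\Vert F-F_1\Vert_\infty\leq\eps/\sqrt2+\eps^2\leq\eps$. Hence $\Vert Op_\mu(F)\Vert\leq N_\chi+\eps N(\mu)$, which proves (\ref{4.2}).

{\it Step 2.} Let $G$ be obtained from $F$ by applying $\flat$ in $X''$. Then $G\in\cB_1$, $\Vert G\Vert_\infty\leq e^{1/2}\leq2$, and $\chi G(\cdot,X'')\in\cB_{1+\eps^2}$. By (\ref{2.4}),
\begin{equation}\label{4.3}
\Vert Op_\mu(\chi F)\Vert\leq N(e^{2\eps^2}\mu')\,\sup_\psi\langle S\rangle_\psi,\qquad S(X'')=\sup_{X'}|\chi(X')G(X',X'')|.
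\end{equation}
Outside the ellipsoid ${\cal E}=\{|X'|_*\leq\eps^{-3}\}$, one has $|\chi G|\leq2\eps$. The semiaxes of ${\cal E}$ are the numbers $\eps^{-3}n/j\geq1$, each taken twice, and $n^n/n!\leq e^n$. By comparison of volumes, ${\cal E}$ has an $\eps$-net with at most $(4e\eps^{-4})^{2n}$ points.

Let $G_1,\dots,G_K$ be the functions $\Re(\tau G(X',\cdot))$, where $X'$ runs over this net and $\tau$ over an $\eps$-net of the unit circle with at most $7/\eps$ points. Then
$$S\leq\max_iG_i+4\eps,\qquad\log K\leq Cn\log(1/\eps).$$
The operator $AW(G_i)=Op_{\mu''}(\Re(\tau F(X',\cdot)))$ has norm at most $N(\mu'')$, and $\sum_j|\partial_jG_i|^2\leq2\max\mu''$. Proposition \ref{p4.1} gives
$$\langle S\rangle_\psi\leq N(\mu'')+4\eps+C\sqrt{\eps^3\log(1/\eps)}\leq(1+C\eps)N(\mu'').$$
We conclude with (\ref{4.2}) and (\ref{4.3}).
\hfill$\Box$

\begin{prop}\label{p4.3}
Let $\mu$ be the concatenation of lists $\mu^{(0)},\dots,\mu^{(K)}$, with $\mu_j\leq1/(2j)$ and $T(\mu^{(k)})\leq1/2$. For $k\geq1$, let $n_k$ be the number of modes preceding $\mu^{(k)}$. Suppose that $2n_k\max\mu^{(k)}\leq\eps_k^3$, where $0<\eps_k\leq1/4$ and $\sum\eps_k^2\leq1/4$. Then
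$$N(\mu)\leq e^{C\sum\eps_k}\prod_kN(2\mu^{(k)}).$$
\end{prop}

{\it Proof.}\newline
Empty lists may be ignored. Remove $\mu^{(K)},\dots,\mu^{(1)}$ in this order, using Proposition \ref{p4.2}. At each stage, the remaining modes have been multiplied by at most $e^{2\sum\eps_k^2}\leq2$, so its hypotheses still hold.
\hfill$\Box$

\section{Norm estimates.}\label{s5}

\subsection{The general case.}

{\it Proof of Theorem \ref{t1.3}.}\newline
By Proposition \ref{p2.1}, we must show that $\log N(\mu)\leq C\Sigma$, where $\mu_1\geq\dots\geq\mu_d>0$ and $\Sigma=\sum j^{q-1}\mu_j^q$. In this proof, constants may depend on $q$. Fix $r\in(q,3/2)$ and set $p=1/(2-r)$, so that $1<p<2$.

{\it Step 1.} Let $\delta=c_0/(1+\Sigma)$, where $c_0\leq1/4$ is a small constant. The modes with $j\mu_j>\delta$ have a total trace at most $\delta^{1-q}\Sigma\leq C(1+\Sigma)^{1/2}\Sigma$. Also $\mu_1\leq\Sigma^{1/q}$. Remove these modes by (\ref{2.5}), using the first bound if $\Sigma\leq1$ and the second one otherwise. This costs a factor $e^{C\Sigma}$. After renumbering, we may therefore assume that
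$$j\mu_j\leq\delta,\qquad\sum j^{q-1}\mu_j^q\leq\Sigma.$$

{\it Step 2.} We choose where to cut. Let $b_*$ be the integer part of $\log_2d$. For $0\leq b\leq b_*$, set
$$t_b=\max\{j\mu_j:\ 2^b\leq j<2^{b+1}\},\qquad s_b=\max_{0\leq i\leq b_*-b}\Big(\frac{t_{b+i}}{(1+i)^2}\Big)^{q/r}.$$
The modes with $2^b\leq j<2^{b+1}$ have a total trace at most $t_b$. Since $t_b\leq2^{b+1}\mu_{2^b}$ and $\mu$ is nonincreasing, $\sum t_b^q\leq C\Sigma$. Hence, with a universal constant $C_1$,
\begin{equation}\label{5.1}
\sum_bs_b^r\leq C_1\Sigma,\qquad t_b\leq s_b\leq\delta^{q/r},\qquad t_{b+i}\leq(1+i)^2s_b^{r/q}.
\end{equation}
Let $b_0=0$. Given $b_k$, set $S_k(b)=\sum_{b_k\leq i<b}s_i$. Let $b_{k+1}$ be the least $b\in(b_k,b_*]$ such that $s_b\leq S_k(b)^p$. If there is none, put $b_{k+1}=b_*+1$, put $K=k$, and stop. Write $\Theta_k=S_k(b_{k+1})$.

For $b_k\leq b<b_{k+1}$ one has $S_k(b)^p\leq s_b$. It follows that $S_k(b+1)\leq2s_b^{1/p}$, and
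$$S_k(b+1)^p-S_k(b)^p\leq p\,s_b\,(2s_b^{1/p})^{p-1}\leq4s_b^r.$$
Summing, and using the stopping rule, we obtain
\begin{equation}\label{5.2}
\sum_{k=1}^Ks_{b_k}\leq\sum_{k=0}^K\Theta_k^p\leq4C_1\Sigma.
\end{equation}
Moreover $\Theta_k\leq2\delta^{q/(rp)}\leq1/2$, if $c_0$ is small.

{\it Step 3.} For $1\leq k\leq K$, set $\eps_k=s_{b_k}^r\leq\delta$. Then $\sum\eps_k\leq C_1\Sigma$, and $\sum\eps_k^2\leq C_1c_0\leq1/4$ if $c_0$ is small. By (\ref{5.1}) and since $r>q$, the modes with $2^{b_k}\leq j<2^{b_k}\eps_k^{-3}$ have a total trace at most
$$C\big(1+\log(1/s_{b_k})\big)^3s_{b_k}^{r/q}\leq Cs_{b_k}.$$
Remove them for every $k$. By (\ref{2.5}) and (\ref{5.2}), this costs a factor $e^{C\Sigma}$.

Let $\mu^{(k)}$ be the list of the remaining modes with $2^{b_k}\leq j<2^{b_{k+1}}$. Then $T(\mu^{(k)})\leq\Theta_k$. For $k\geq1$, one has $n_k\leq2^{b_k}$ and $\max\mu^{(k)}\leq\delta\,2^{-b_k}\eps_k^3$. Thus Proposition \ref{p4.3} applies. Since $p<2$, Proposition \ref{p3.3} gives $\log N(2\mu^{(k)})\leq C\Theta_k^p$. By (\ref{5.2}), $\log N(\mu)\leq C\Sigma$.
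\hfill$\Box$

\subsection{The lacunary case.}

{\it Proof of Theorem \ref{t1.5}.}\newline
The necessity is Theorem \ref{t1.4}, proved below. Suppose that $\sum j\lambda_j^2<\infty$, and set $T_k=hd_k\nu_k$. Then $\sum T_k^2\leq2h^2\sum j\lambda_j^2<\infty$. Let $\eps_k=(d_{k-1}/d_k)^{1/3}$, and let $\mu^{(k)}$ consist of $d_k$ copies of $h\nu_k$.

By (\ref{2.5}), finitely many of these lists can be discarded. We may then assume that $T_k\leq1/4$ and $\sum\eps_k\leq1/4$. In particular $d_k\geq2d_{k-1}$, so $n_k\leq2d_{k-1}\leq d_k$. On the list $\mu^{(k)}$ we get $j\mu_j\leq2T_k\leq1/2$, and $2n_kh\nu_k\leq\eps_k^3$. Proposition \ref{p4.3} and the second part of Proposition \ref{p3.3} bound $N$, for any finite initial segment of the lists, by $\exp(C\sum\eps_k+C\sum T_k^2)$. Proposition \ref{p2.1} ends the proof.
\hfill$\Box$

\section{Lower bounds.}\label{s6}

\subsection{A nonnegative symbol with a negative expectation.}

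The construction uses a tensor with random signs, as does Varopoulos' work \cite{Var} on von Neumann's inequality.

\begin{prop}\label{p6.1}
Let $n$ be even or equal to $1$. There exist a real $u\in{\cal S}(\R^n)$ and a field $a(x)$ of real symmetric matrices, with entries in $\cB_C$, such that
$$0\leq a(x)\leq I,\qquad\Vert u\Vert=1,\qquad\Vert\Delta u\Vert\leq Cn^2,\qquad\langle Op_1(a(x)\xi\cdot\xi)u,u\rangle\leq-cn^2.$$
\end{prop}

{\it Proof.}\newline
One has $Op_1(a\xi\cdot\xi)=-\sum\partial_{x_i}a_{ij}\partial_{x_j}-\frac14\sum(\partial_{x_i}\partial_{x_j}a_{ij})$. For $u=e^{-U/2}$, integration by parts gives
\begin{equation}\label{6.1}
\langle Op_1(a\xi\cdot\xi)u,u\rangle=\frac14\int\tr(a\,d^2U)\,e^{-U}.
\end{equation}
For $n=1$, take $U=x^4-x^2+{\rm const}$ and $a=\sinc^2(Rx)$, with $R$ large. The integral is negative because $U''(0)<0$.

Let $n=2k$. There are symmetric $k\times k$ matrices $M_1,\dots,M_k$, with entries $\pm\sqrt2/k$, such that $M(w)=\sum w_\alpha M_\alpha$ satisfies
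$$\Vert M(w)\Vert\leq C|w|/\sqrt k,\qquad w\in\R^k.$$
Indeed, choose the signs on and above the diagonals independently. For unit vectors $v,w$, Hoeffding's inequality shows that $|M(w)v\cdot v|>t/\sqrt k$ has probability at most $2e^{-kt^2/8}$. For a large constant $t$, a union bound over two $1/8$-nets of the sphere gives the claim. Note that $\sum\tr M_\alpha^2=2k$.

Write the variable as $(x,y)\in\R^k\times\R^k$. Set
$$b_\alpha(x)=\frac12M_\alpha x\cdot x,\qquad w=y-b(x),\qquad U=\frac12|x|^2+\frac12|w|^2+k\log2\pi.$$
Under the density $e^{-U}$, the pair $(x,w)$ is a standard Gaussian vector. Let $V:\R^k\to\R^{2k}$ be given by $Vv=(v,db(x)v)$. Then $dw\circ V=0$, so that ${}^tV(d^2U)V=I-M(w)$. The polynomial matrix
$$a_0=V(I+M(w))^2\,{}^tV$$
is nonnegative. Since odd Gaussian moments vanish,
$$\int\tr(a_0\,d^2U)\,e^{-U}=\E\tr\big[(I+M(w))^2(I-M(w))\big]=k-\sum_\alpha\tr M_\alpha^2=-k.$$
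Let $\varrho=|(x,y)|/\sqrt k$. Since $|b(x)|\leq C|x|^2/\sqrt k$, each moment of $\varrho$ is bounded independently of $k$. Also $\Vert db\Vert\leq C\varrho$ and $\Vert M(w)\Vert\leq C(1+\varrho)^2$. Therefore
$$\Vert a_0\Vert\leq C(1+\varrho)^6,\qquad|\tr(a_0\,d^2U)|+|\nabla U|^2+|\Delta U|\leq Ck(1+\varrho)^6.$$
In particular $\Vert\Delta u\Vert\leq Ck$. Take $a=a_0\sinc^6(\eta\varrho)$, where $\eta$ is a small universal constant. Then $\int\tr(a\,d^2U)e^{-U}\leq-k+C\eta^2k\leq-k/2$. Moreover $0\leq a\leq CI$, and the entries of $a$ lie in $\cB_{C/\sqrt k}$. It remains to divide $a$ by a constant and to dilate the variables by $\sqrt k$.
\hfill$\Box$

\subsection{Summation over the dyadic blocks.}

\begin{prop}\label{p6.2}
If $\mu_1\geq\dots\geq\mu_d>0$ then, for every integer $n\geq1$,
\begin{equation}\label{6.2}
\log N(\mu)\geq c\,n\min\Big(1,\ n^{-2}\sum_{j\leq d/n}j\mu_{nj}^2\Big).
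\end{equation}
\end{prop}

{\it Proof.}\newline
The general case follows from the case $n=1$, by applying (\ref{2.2}) to the residue classes of indices modulo $n$ and using monotonicity. So let $n=1$.

For $2^b\leq d$, let $I_b$ be the set of integers in $(2^{b-1},2^b]$ and let $n_b$ be its cardinality. Set $m_b=\mu_{2^b}$, $\theta_b=n_bm_b$ and $\theta^2=\sum\theta_b^2$. Then
$$\theta^2\leq\sum_jj\mu_j^2\leq8\theta^2.$$
Let $\widetilde\mu$ be the list equal to $m_b$ on $I_b$. By monotonicity and scaling, it suffices to find universal constants $\sigma,\theta_*>0$ such that $N(\sigma^2\widetilde\mu)\geq1+c\theta^2$ whenever $\theta\leq\theta_*\leq1$.

Let $(x_b,\xi_b)$ be the variables of the block $I_b$. Let $a_b,u_b$ be given by Proposition \ref{p6.1} in dimension $n_b$. Set
$$p_b=a_b(x_b)\xi_b\cdot\xi_b,\qquad\chi(\xi)=\sinc^2|\xi|,\qquad f=\chi\sum_bp_b,\qquad\psi=\bigotimes_bu_b.$$
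Then $0\leq f\leq1$, and $f\in\cB_\sigma$ for a universal $\sigma$. Moreover,
\begin{equation}\label{6.3}
\sum_b\langle Op_{\widetilde\mu}(p_b)\psi,\psi\rangle\leq-c\theta^2.
\end{equation}
We have to estimate the contribution of $e_b=(1-\chi)p_b$. Formula (\ref{2.3}) remains true, between Schwartz functions, for these symbols of polynomial growth. Conjugating it by a symplectic dilation in each block, we obtain
$$\langle Op_{\widetilde\mu}(e_b)\psi,\psi\rangle=\E\,e_b(x+iy,\xi+i\eta).$$
Here $(y,\eta)$ is centered Gaussian, with independent coordinates of variance $1/(2n_b)$ for $y_b$ and $n_bm_b^2/2$ for $\eta_b$. The pair $(x,\xi)$ is independent of it and follows the corresponding Husimi law of $\psi$. The law of $\xi$ is the momentum distribution of $\psi$, convolved with the law of $\eta$. Thus
$$\E|y_b|^2=\frac12,\qquad\E|\eta_b|^2=\frac{\theta_b^2}2,\qquad\E|\xi_b|^4\leq C\big(m_b^4\Vert\Delta u_b\Vert^2+\theta_b^4\big)\leq C\theta_b^4.$$
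Put $\zeta=\xi+i\eta$. By (\ref{2.1}) and Taylor's formula for $\chi$ at $0$,
$$|e_b(x+iy,\zeta)|\leq Ce^{C|y_b|+2|\eta|}\,|\zeta_b|^2\sum_{b'}|\zeta_{b'}|^2.$$
Since $\theta\leq1$, independence and Gaussian moment bounds give $\E\big(e^{C|y_b|+2|\eta|}|\zeta_{b'}|^4\big)\leq C\theta_{b'}^4$ for all $b,b'$. By the Cauchy-Schwarz inequality, $|\langle Op_{\widetilde\mu}(e_b)\psi,\psi\rangle|\leq C\theta_b^2\theta^2$. With (\ref{6.3}), we get
$$N(\sigma^2\widetilde\mu)\geq\langle Op_{\widetilde\mu}(1-f)\psi,\psi\rangle\geq1+c\theta^2-C\theta^4.$$
This is the required bound if $\theta_*$ is small.
\hfill$\Box$

{\it Proof of Theorem \ref{t1.4}.}\newline
The sequence $(\lambda_j)$ is nonincreasing, so $\sum_jj\lambda_{nj}^2=\infty$ for every $n$. Propositions \ref{p2.1} and \ref{p6.2} give $\log\cN_h(A)\geq cn$ for every $n$, whence $\cN_h(A)=\infty$. Admissibility is preserved by uniform limits, so the admissible symbols form a closed subspace of the Banach space $S(H^2,Q_A)$. On this subspace, each map $F\mapsto Q_h^{weyl}(F)(f,g)$ is continuous. The uniform boundedness principle then provides a symbol whose form is unbounded.
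\hfill$\Box$

{\it Proof of Theorem \ref{t1.6}.}\newline
Here $\mu_j=T/d$ and $T\leq d^2$. If $T\leq1$, use Proposition \ref{p3.3}, and (\ref{6.2}) with $n=1$. Suppose that $T\geq1$. Then (\ref{2.5}) gives $\log N(\mu)\leq\sqrt T+T/(4d)\leq\frac54\sqrt T$. For the lower bound, let $n\leq d$ be the integer part of $\sqrt T$. One has $n^{-2}\sum_{j\leq d/n}j\mu_{nj}^2\geq T^2/(8n^4)\geq1/8$, and (\ref{6.2}) gives $\log N(\mu)\geq c\sqrt T$.
\hfill$\Box$

\end{document}
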